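\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Gfin}{\mathcal{G}_{\mathrm{fin}}}

\begin{document}

\title[Affine cocycles of algebraic actions]{Affine cocycles and the $\T$-valued cohomology of algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic action $G\acts X$ gives natural maps $\Theta_n$ from $H^n(G,\T)\oplus H^n(G,\widehat X)$ to $H^n(G\acts X;\T)$. Jiang proved that $\Theta_1$ is injective for weakly mixing actions, and that $\Theta_2$ is injective if moreover certain powers of the action are cocycle superrigid and $H^2(G,\widehat X)$ is torsion free. We prove that $\Theta_1$ is bijective and $\Theta_2$ is injective for a much larger class of actions, which need not be cocycle superrigid, with no condition on torsion. For an arbitrary weakly mixing algebraic action of a property (T) group, the cokernel of $\Theta_1$ and the kernel of $\Theta_2$ come from algebraic factors with a rigidity property. As an application, principal actions defined by elements invertible in $\ell^1(G)$ are $\T$-cocycle superrigid whenever the Bernoulli shifts of $G$ are, which answers a question of Jiang. Examples show that the conclusion fails for some actions of property (T) groups, and that it does not extend to higher degrees.
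\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countably infinite group. An \textbf{algebraic action} $\sigma:G\acts X$ is an action by continuous automorphisms of a compact metrizable abelian group. It preserves the Haar measure $\nu$ and is determined by the $\Z G$-module $\widehat X$. For $f\in\Z G$, the action on the dual $X_f$ of $\Z G/\Z Gf$ is called \textbf{principal}. Constants and characters are measurable functions from $X$ to the circle $\T$, so there are natural homomorphisms
\[
\Theta_n:H^n(G,\T)\oplus H^n(G,\widehat X)\longrightarrow H^n(G\acts X;\T).
\]
We ask how faithfully the algebraic data on the left describe the measurable cohomology on the right.

A probability measure preserving (p.m.p.) action, not necessarily free, is \textbf{$\T$-cocycle superrigid} if each of its $\T$-valued $1$-cocycles is cohomologous to a homomorphism. It is \textbf{$\mathscr U_{\mathrm{fin}}$-cocycle superrigid} if the same holds for cocycles into any closed subgroup of the unitary group of a separable finite von Neumann algebra. Following \cite{J}, we write $\mathcal G$ for the class of groups all of whose Bernoulli shifts are $\T$-cocycle superrigid. Its first members were found by Popa and Sasyk \cite{PSa}. Let $\Gfin\subset\mathcal G$ be the class of non-amenable groups for which $G\acts[0,1]^G$ is $\mathscr U_{\mathrm{fin}}$-cocycle superrigid. A non-amenable group lies in $\Gfin$ in each of the following cases.
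\begin{itemize}
\item It has an infinite normal subgroup with relative property (T) \cite{P07}.
\item It is a direct product of two infinite groups \cite{P08}.
\item Its von Neumann algebra is $L^2$-rigid \cite{PSi}.
\item It is inner amenable \cite{TD}.
\end{itemize}

Jiang \cite[Theorem 1.1]{J} proved that $\Theta_1$ is injective when $\sigma$ is weakly mixing. He proved that $\Theta_2$ is injective when, in addition, the diagonal actions $\sigma^2$ and $\sigma^4$ are $\T$-cocycle superrigid and $H^2(G,\widehat X)$ is torsion free. These hypotheses force $H^1(G,\widehat X)=0$, and they yield no non-zero class from $\widehat X$ when $\widehat X$ has finite exponent. As for surjectivity, Popa's computation \cite{P06} shows that $\Theta_1$ is onto for $K^G/K$, where $K$ is compact abelian and $G$ has property (T). It is of course also onto for cocycle superrigid actions, such as the coinduced actions treated by Drimbe \cite{Dr}. We know of no general result in this direction.

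To state ours, we need two notions. A point $w\in X$ is a \textbf{square-summable homoclinic point} if $\sum_{g\in G}|1-m(gw)|^2<\infty$ for all $m\in\widehat X$ (see \cite{CL}). We call an algebraic action \textbf{deformable} if $\delta_0$ is a weak$^*$ limit of weakly mixing invariant probability measures that are not point masses. By an algebraic factor we mean a quotient by a closed invariant subgroup.

\begin{theorem}\label{main}
Let $\sigma:G\acts X$ be a weakly mixing algebraic action. Assume one of the following.
\begin{enumerate}
\item[(a)] $\sigma$ is a measurable factor of a weakly mixing p.m.p.\ action $\tau$ such that $\tau^3$ is $\T$-cocycle superrigid.
\item[(b)] $G\in\Gfin$, and the square-summable homoclinic points are dense in $X$.
\item[(c)] $G$ has property (T), and every non-trivial algebraic factor of $\sigma$ is deformable.
\end{enumerate}
Then $\Theta_1$ is bijective and $\Theta_2$ is injective. In particular,
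\[
H^1(G,\widehat X)\cong\frac{H^1(G\acts X;\T)}{H^1(G,\T)},\qquad
H^2(G,\widehat X)\hookrightarrow\frac{H^2(G\acts X;\T)}{H^2(G,\T)}.
\]
\end{theorem}

Case (c) follows from a statement about all weakly mixing algebraic actions.

\begin{theorem}\label{kazhdan}
Let $G$ have property (T), and let $G\acts X$ be a weakly mixing algebraic action.
\begin{enumerate}
\item Every $1$-cocycle is cohomologous to one of the form $g\mapsto m_g\phi_g$, where $m_g\in\widehat X$ and the $\phi_g$ are functions on a single non-deformable algebraic factor of $X$.
\item Every element of $\ker\Theta_2$ is the image of an element of the corresponding kernel for a non-deformable algebraic factor of $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Superrigidity of $\sigma^4$ implies that of $\sigma^3$, by Lemma \ref{wm}(1). So case (a) with $\tau=\sigma$ already contains Jiang's theorem, without the torsion hypothesis. For $G\in\mathcal G$, case (a) covers every algebraic action that is a measurable factor of a Bernoulli shift.

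(2) For $G$ with property (T), case (c) applies whenever $\widehat X$ embeds equivariantly in a weakly mixing orthogonal representation. Indeed, this condition passes to submodules, and one can use the Gaussian measures with Fourier transforms $\exp(-\varepsilon\|m\|^2)$.

(3) The deformability in (c) cannot be dropped: both conclusions fail for $Sp_{2d}(\Z)\acts\T^{2d}$, $d\ge2$ (Example \ref{sp}). The range of degrees is also optimal. Even for Bernoulli shifts of groups in $\Gfin$, the map $\Theta_2$ need not be onto, and for each $n\ge3$ the map $\Theta_n$ need not be injective (Example \ref{degrees}).
\end{remark}

The idea of the proof is as follows. If a cohomology class is insensitive to random translations of $X$, these translations lift to commuting unitaries on $L^2(X)$. We show that the lifts have discrete spectrum, and a joint eigenfunction then untwists the cocycle.

Section \ref{prelim} contains notation and four lemmas. The two theorems are proved in Section \ref{proofs}. Section \ref{apps} gives applications, including the one to principal actions, and the examples. Section \ref{questions} lists some open problems.

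\section{Preliminaries}\label{prelim}

All probability spaces are standard, and products carry the diagonal action. For a p.m.p.\ action $G\acts Z$, let $U(Z)$ be the Polish group of measurable maps $Z\to\T$ modulo null sets. We put
\[
(gf)(z)=f(g^{-1}z),\qquad \partial_gf=gf/f.
\]
By definition, $H^n(G\acts Z;\T)=H^n(G,U(Z))$. The \textbf{defect} of a family $t=(t_g)_{g\in G}$ in $U(Z)$ is the $2$-cochain $t_g\cdot gt_h/t_{gh}$, so $1$-cocycles are the families with defect $1$. We write $\e(s)=\exp(2\pi\sqrt{-1}\,s)$.

We use the following standard facts. Countable products of weakly mixing actions are weakly mixing. If $Y$ is weakly mixing, then invariant functions on $Z\times Y$ depend only on $Z$, and every countable partition of $Y$ permuted by $G$ is trivial. An algebraic action is weakly mixing if and only if every non-trivial character has infinite orbit.

\begin{definition}[\cite{B}]
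A unitary representation $\pi$ on $\mathcal H$ is \textbf{amenable} if $B(\mathcal H)$ has a state invariant under conjugation by $\pi(G)$.
\end{definition}

If $\pi\otimes\rho$ is amenable, then so is $\pi$. If $Y$ is a Bernoulli shift of a non-amenable group, then $L^2_0(Y)=L^2(Y)\ominus\mathbb C$ is non-amenable, since it is contained in a multiple of the regular representation. If $G$ has property (T), every amenable representation has a non-zero finite-dimensional subrepresentation \cite{B,BV}. In that case $L^2_0(Y)$ is non-amenable for every weakly mixing $Y$.

The first lemma is a variant of arguments of Popa \cite[Section 3]{P07} and Furman \cite[Section 3]{F}.

\begin{lemma}\label{wm}
Let $G\acts Y$ be weakly mixing, and let $G\acts Z$ be any p.m.p.\ action.
\begin{enumerate}
\item If $F\in U(Z\times Y)$ and $\partial_gF\in U(Z)$ for all $g$, then $F\in U(Z)$.
\item Let $u_g\in U(Z\times Y)$, $r_g\in U(Z)$ and $B\in U(Z\times Y^2)$ satisfy
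\[
u_g(z,\omega)/u_g(z,\omega')=r_g(z)\,\partial_gB(z,\omega,\omega')\qquad(g\in G).
\]
Then there is $b\in U(Z\times Y)$ with $u_g/\partial_gb\in U(Z)$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $F(z,\omega)/F(z,\omega')$ is invariant, so it depends only on $z$. Now fix a generic $\omega'$.

(2) By (1) for $Y^3$, the function $B(z,\omega,\omega')B(z,\omega',\omega'')/B(z,\omega,\omega'')$ equals some $\kappa(z)$. Fix a generic $\omega''$ and put $b(z,\omega)=B(z,\omega,\omega'')$. Then $B=\kappa(z)b(z,\omega)/b(z,\omega')$. Hence $D_g=u_g/\partial_gb$ satisfies $D_g(z,\omega)/D_g(z,\omega')\in U(Z)$, and so $D_g\in U(Z)$.
\end{proof}

For an algebraic action, we call the elements of $\T\times\widehat X\subset U(X)$ \textbf{affine}, and we put
\[
Q(X)=U(X)/(\T\times\widehat X).
\]
If $K$ is a closed invariant subgroup, then $Q(X/K)$ is a submodule of $Q(X)$. We say that a class in $H^1(G,Q(X))$ \textbf{descends} to $X/K$ if it lies in the image of $H^1(G,Q(X/K))$. Classes in $H^1(G,Q(X))$ are represented by families $t$ with affine defect.

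\begin{lemma}\label{exact}
For a weakly mixing algebraic action, $\Theta_1$ is injective, and there is a natural exact sequence
\[
0\to\operatorname{coker}\Theta_1\to H^1(G,Q(X))\to\ker\Theta_2\to0.
\]
\end{lemma}

\begin{proof}
By the long exact sequence in cohomology, it suffices to show that $Q(X)^G=0$. This is the argument of \cite{J}. Suppose that $\partial_gf$ is affine for all $g$. Then $f(x+x')/(f(x)f(x'))$ is constant by Lemma \ref{wm}(1). Comparing Fourier coefficients shows that $f$ is affine.
\end{proof}

\begin{lemma}\label{relative}
Let $G\in\Gfin$ and $Y=[0,1]^G$, and let $G\acts Z$ be any p.m.p.\ action. Every cocycle $\alpha:G\to U(Z\times Y)$ is cohomologous to a cocycle with values in $U(Z)$.
\end{lemma}

\begin{proof}
The group $L=U(Z)\rtimes G$ is closed in the unitary group of $L^\infty(Z)\rtimes G$, and $w_g(\omega)=(\alpha_g(\cdot,\omega),g)$ is an $L$-valued cocycle on $Y$. Thus
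\[
w_g(\omega)=\phi(\omega)^{-1}\rho(g)\phi(g^{-1}\omega)
\]
for a measurable $\phi:Y\to L$ and a homomorphism $\rho:G\to L$. The level sets of the $G$-component of $\phi$ are permuted by $G$, so this component is a constant $k$. Replace $\phi$ by $k^{-1}\phi$ and $\rho$ by $k^{-1}\rho k$. Then $\phi\in U(Z\times Y)$ and $\rho(g)=(\alpha'_g,g)$ with $\alpha'_g\in U(Z)$. The displayed identity now reads $\alpha_g=\alpha'_g\,\partial_g\phi$.
\end{proof}

The last lemma resamples a random function in an almost equivariant way. Its proof is Doob's martingale argument for the consistency of posterior distributions \cite{Do}. Norms of measures are total variation norms.

\begin{lemma}\label{resample}
Let $G\acts\Omega$ be a p.m.p.\ action, and let $\lambda$ be a Borel probability measure on $U(\Omega)$. There are probability measures $k_n(v)\ll\lambda$, depending measurably on $v\in U(\Omega)$, such that
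\[
\int\|\gamma_*k_n(v)-k_n(\gamma v)\|\,d\lambda(v)\longrightarrow0
\]
for every map $\gamma(v)=u\cdot gv$, with $u\in U(\Omega)$ and $g\in G$, that preserves the measure class of $\lambda$.
\end{lemma}

\begin{proof}
Fix a jointly Borel version of $(v,\eta)\mapsto v(\eta)$. Let $P_v$ be the probability measure on $\Omega\times\T$ with density
\[
p_v(\eta,\zeta)=1+\tfrac12\operatorname{Re}\big(\bar\zeta\,v(\eta)\big).
\]
Draw $v$ with law $\lambda$, and then draw $o_1,o_2,\dots$ independently with law $P_v$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $o_1,\dots,o_n$. Let $\lambda_n$ be the conditional law of $v$ given $\mathcal F_n$; its density with respect to $\lambda$ is proportional to $\prod_{j\le n}p_v(o_j)$. Define
\[
k_n(v)=k_n^\lambda(v)=\int\lambda_n\,dP_v^{\otimes n}.
\]

The Borel map $v\mapsto P_v$ is injective. By the law of large numbers, $v$ is therefore almost surely a measurable function of $(o_j)_{j\ge1}$. Let $\lambda'=r\lambda$ be a probability measure with $r>0$. Then $r_n=\mathbb E[r\mid\mathcal F_n]$ tends to $r$ almost surely and in $L^1$. The conditional law formed from $\lambda'$ is $\lambda'_n=(r/r_n)\lambda_n$. Hence
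\[
\|\lambda'_n-\lambda_n\|=\mathbb E\big[\,|r-r_n|\bigm|\mathcal F_n\big]/r_n\longrightarrow0
\]
in probability. These norms are at most $2$. It follows that $\|k_n^{\lambda'}(v)-k_n^\lambda(v)\|\to0$ in $L^1(\lambda)$, and so also in $L^1(\lambda')$.

The measure preserving bijection $(\eta,\zeta)\mapsto(g\eta,u(g\eta)\zeta)$ carries $P_v$ to $P_{\gamma v}$ for every $v$. Therefore $\gamma_*k_n^\lambda(v)=k_n^{\gamma_*\lambda}(\gamma v)$. Taking $\lambda'=\gamma_*\lambda$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{kazhdan}}\label{proofs}

Throughout this section, $G\acts X$ is a weakly mixing algebraic action.

Let $G\acts Y$ be a p.m.p.\ action, and let $y:Y\to X$ be an equivariant measurable map. Its law may be singular with respect to $\nu$. Let $K(y)$ be the closed subgroup generated by the essential range of $y(\omega)-y(\omega')$ on $Y^2$. This subgroup is invariant. A character $m$ is trivial on $K(y)$ exactly when $m\circ y$ is essentially constant.

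\begin{definition}
A family $t=(t_g)$ in $U(X)$ \textbf{splits along} $y$ if there are $r_g\in U(X)$, $s_g\in U(Y)$ and $b\in U(X\times Y)$ such that
\begin{equation}\label{split}
t_g(x+y(\omega))=r_g(x)\,s_g(\omega)\,\partial_gb(x,\omega)\qquad(g\in G).
\end{equation}
\end{definition}

The left side is well defined because $x+y(\omega)$ has law $\nu$. Splitting is unaffected if we multiply $t$ by a coboundary or by a family of affine functions.

\begin{proposition}\label{descent}
Let $G\acts Y$ be weakly mixing, and let $y_i:Y\to X$, $i\in I$, be countably many equivariant measurable maps. Let $K$ be the closed subgroup generated by the $K(y_i)$. Assume that either
\begin{enumerate}
\item[(i)] some $y_i$ has law $\nu$, or
\item[(ii)] $L^2_0(Y)$ is non-amenable.
\end{enumerate}
If $t$ splits along every $y_i$, there is $f\in U(X)$ with $t_g/\partial_gf\in\widehat X\cdot U(X/K)$ for all $g$. In particular, if $t$ has affine defect, its class descends to $X/K$.
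\end{proposition}

\begin{proof}
\textbf{Step 1: commuting lifts of the translations.}
Let $r_{g,i}$, $s_{g,i}$ and $b_i$ be as in \eqref{split} for $y_i$. Define unitaries on $L^2(X)$ by
\[
R_i(\omega)\phi=\overline{b_i(\cdot,\omega)}\,\phi(\cdot+y_i(\omega)),\qquad
W_g\phi=\bar t_g\cdot g\phi,\qquad
W_{g,i}\phi=\bar r_{g,i}\cdot g\phi.
\]
Evaluating \eqref{split} at $(x,g\omega)$ gives
\begin{equation}\label{intertwine}
R_i(g\omega)W_g=\overline{s_{g,i}(g\omega)}\,W_{g,i}R_i(\omega).
\end{equation}
Give $I$ the trivial action and a probability measure of full support, and let $\Omega=Y^2\times I$. For $\eta=(\omega,\omega',i)$ put
\[
V(\eta)=R_i(\omega')^*R_i(\omega),\qquad
y(\eta)=y_i(\omega)-y_i(\omega'),\qquad
u_g(\eta)=\frac{s_{g,i}(\omega')}{s_{g,i}(\omega)}.
\]
Then $V(\eta)$ is translation by $y(\eta)$ followed by multiplication by an element of $U(X)$. We regard characters $m\in\widehat X$ as multiplication operators. Using \eqref{intertwine}, we obtain for almost every $\eta$
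\begin{equation}\label{normalize}
W_g^*V(\eta)W_g=u_g(\eta)V(g^{-1}\eta),\qquad m^*V(\eta)m=m(y(\eta))V(\eta).
\end{equation}

The group commutator of $V(\eta)$ and $V(\eta')$ is multiplication by a function $C(\cdot,\eta,\eta')$. By \eqref{normalize}, $C$ is an invariant function on $X\times\Omega^2$. It is therefore constant on each $X\times Y^4\times\{(i,j)\}$. For the strong topology, the identity operator lies in the essential range of $V$ on $Y^2\times\{i\}$. So all these constants are $1$.

Thus the essential range $\mathcal V$ of $V$ generates an abelian von Neumann algebra $\mathcal A$. By \eqref{normalize}, it is normalized by the $W_g$ and by $\widehat X$.

\textbf{Step 2: it suffices to find a joint eigenvector $f\in U(X)$ of $\mathcal A$.}
Given such an $f$, the vector $W_gf$ is also a joint eigenvector. Hence $h=f/W_gf=t_g/\partial_gf$ is an eigenfunction of translation by $y(\eta)$, for almost every $\eta$. Choose a character $m$ at which the Fourier coefficient of $h$ is non-zero. The eigenvalue must then be $m(y(\eta))$. So $h/m$ is invariant under almost every $y(\eta)$, and therefore under $K$.

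\textbf{Step 3: case (i).}
The unitaries $\phi\mapsto h\,\phi(\cdot+a)$, with $h\in U(X)$ and $a\in X$, form a Polish group $U(X)\rtimes X$. Let $L$ be the closed subgroup generated by $\T$ and $\mathcal V$. It is abelian. Its image in $X$ is an analytic subgroup of full measure, so it is all of $X$. An element of the kernel of $L\to X$ is a function invariant under all translations, so the kernel is $\T$.

By the open mapping theorem for Polish groups, $L/\T\cong X$. Hence $L$ is compact abelian and has a joint eigenvector $f\ne0$. The function $|f|$ is translation invariant, so we may take $|f|=1$.

\textbf{Step 4: in case (ii), the algebra $\mathcal A$ is atomic.}
Let $S$ be the closed invariant subgroup of those $v\in U(\Omega)$ that satisfy
\[
v(\omega',\omega'',i)\,v(\omega,\omega',i)=v(\omega,\omega'',i).
\]
Write $\mathcal A\cong L^\infty(S_0)$, and represent $V$ by a measurable function on $S_0\times\Omega$. This gives a map $S_0\to U(\Omega)$. It is essentially injective because $V$ generates $\mathcal A$. It takes values in $S$ because $V$ satisfies the identity above. We may therefore identify $\mathcal A$ with $L^\infty(S,\lambda)$ for a probability measure $\lambda$, in such a way that $\int\psi V$ corresponds to the function $v\mapsto\int\psi v$ for each $\psi\in L^2(\Omega)$. By \eqref{normalize}, the maps
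\[
\gamma_g(v)=u_g\cdot gv,\qquad\gamma_m(v)=(m\circ y)\,v
\]
preserve the measure class of $\lambda$. Moreover $W_g^*FW_g=F\circ\gamma_g$ and $m^*Fm=F\circ\gamma_m$ for $F\in\mathcal A$.

Let $\mathcal K\subset L^2(\Omega)$ be the orthogonal complement of the functions of $i$ alone. Let $P$ be the projection onto $\mathcal K$, and let $\pi$ be the representation of $G$ on $\mathcal K$. This representation is a multiple of
\[
L^2_0(Y^2)\cong L^2_0(Y)\otimes\big(\mathbb C\oplus L^2(Y)\big),
\]
so it is non-amenable. The only element of $S$ depending on $i$ alone is $1$. We can thus define $\xi(v)=Pv/\|Pv\|$ for $v\in S\setminus\{1\}$, and we put $\xi(1)=0$. Note that $\xi(gv)=\pi(g)\xi(v)$.

With $k_n$ as in Lemma \ref{resample}, define positive contractions $\Psi_n:B(\mathcal K)\to\mathcal A$ by
\[
\Psi_n(T)(v)=\int\big\langle T\xi(v'/v),\xi(v'/v)\big\rangle\,dk_n(v)(v').
\]
Let $\Psi$ be a pointwise weak$^*$ cluster point of this sequence. We have $\gamma_gv'/\gamma_gv=g(v'/v)$ and $\gamma_mv'/\gamma_mv=v'/v$. Lemma \ref{resample} therefore gives
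\[
W_g^*\Psi(T)W_g=\Psi\big(\pi(g)^*T\pi(g)\big),\qquad m^*\Psi(T)m=\Psi(T).
\]
The characters generate the maximal abelian algebra $L^\infty(X)$, so the second identity shows that $\Psi(T)\in L^\infty(X)$. By the first, $T\mapsto\int\Psi(T)\,d\nu$ is an invariant positive functional on $B(\mathcal K)$. Since $\pi$ is non-amenable, $\Psi(1)=0$.

On the other hand, $k_n(v)\ll\lambda$, so $\Psi_n(1)(v)=1$ whenever $v$ is not an atom of $\lambda$. Hence $\lambda$ is purely atomic.

\textbf{Step 5: end of case (ii).}
By Step 4, $L^2(X)$ is the orthogonal sum of the joint eigenspaces of $\mathcal A$. These are permuted by $\widehat X$ and by the $W_g$. The sum of the eigenspaces in one $\widehat X$-orbit is an $L^\infty(X)$-module, so it equals $L^2(E)$ for some $E\subset X$. Since $W_g$ normalizes $\widehat X$, these sets $E$ form a countable partition permuted by $G$. By weak mixing there is only one orbit.

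Fix a joint eigenspace $\mathcal H$ and a dense sequence $(\phi_j)$ in it. Since $\widehat X\mathcal H$ spans $L^2(X)$, the sets $\{\phi_j\ne0\}$ cover $X$ up to a null set. Each $|\phi_j|$ is $K$-invariant, and $\mathcal H$ is closed and stable under multiplication by $L^\infty(X/K)$. Define $f=\phi_j/|\phi_j|$ on the set where $j$ is the first index with $\phi_j\ne0$. Then $f\in\mathcal H\cap U(X)$, as required.
\end{proof}

By Lemma \ref{exact}, Theorem \ref{main} says that $H^1(G,Q(X))=0$. In the following proofs we fix a family $t$ with affine defect.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\tau$ act on $Y$, and let $p:Y\to X$ be the factor map. On $Y^2$ put
\[
\beta_g(z,\omega)=\frac{t_g(pz+p\omega)}{t_g(pz)\,t_g(p\omega)}.
\]
The defect of $\beta$ consists of constants, so $\beta_g(z,\omega)/\beta_g(z,\omega')$ is a cocycle on $Y^3$. Superrigidity and Lemma \ref{wm}(2) give
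\begin{equation}\label{beta}
\beta_g(z,\omega)=r_g(z)\,\partial_gb(z,\omega)
\end{equation}
for some $r_g\in U(Y)$ and $b\in U(Y^2)$.

Let $Z=Y\times_XY$ be the relatively independent joining. For almost every $((z,z'),\omega)\in Z\times Y$ we have $\beta_g(z,\omega)=\beta_g(z',\omega)$. By \eqref{beta} and Lemma \ref{wm}(1), the function $b(z,\omega)/b(z',\omega)$ on $Z\times Y$ does not depend on $\omega$. So for a generic $\omega_0$ we can write
\[
b(z,\omega)/b(z,\omega_0)=b_0(pz,\omega),\qquad b_0\in U(X\times Y).
\]
Now $\beta_g/\partial_gb_0$ is both a function of $z$ and a function of $(pz,\omega)$. Hence it is a function of $pz$, which means that $t$ splits along $p$. Since $K(p)=X$, Proposition \ref{descent}(i) shows that the class of $t$ vanishes.
\end{proof}

\begin{remark}
Suppose in (a) that only $\tau^2$ is $\T$-cocycle superrigid. If the defect of $t$ lies in $\widehat X$, then $\beta$ is itself a cocycle and \eqref{beta} still holds. So $\Theta_1$ is bijective and $\Theta_2$ is injective on $H^2(G,\widehat X)$. If the defect of $t$ is constant, Lemma \ref{wm}(2) applied to $t_g(p\omega)/t_g(p\omega')$ shows that it is trivial in $H^2(G,\T)$. So $\Theta_2$ is injective on that summand too.

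Finally, the map $x\mapsto-x$ sends $(\theta,c)\in\ker\Theta_2$ to $(\theta,-c)\in\ker\Theta_2$, which forces $2c=0$. Thus if one keeps the torsion hypothesis of \cite{J}, the hypothesis on $\sigma^4$ can be omitted instead.
\end{remark}

For the remaining proofs, note that for any equivariant $y:Y\to X$ the defect of $t_g(x+y(\omega))/t_g(x)$ depends only on $\omega$. Therefore
\begin{equation}\label{alpha}
\alpha_g(x,x',\omega)=\frac{t_g(x+y(\omega))}{t_g(x)}\cdot\frac{t_g(x')}{t_g(x'+y(\omega))}
\end{equation}
is a cocycle on $X^2\times Y$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $Y=[0,1]^G$, and let $\epsilon:[0,1]\to\{-1,0,1\}$ be uniformly distributed. Choose a dense sequence $(w_i)$ of square-summable homoclinic points and put
\[
y_i(\omega)=\sum_{h\in G}\epsilon(\omega_h)\,hw_i.
\]
For $m\in\widehat X$, write $m(hw_i)=\e(a_h)$ with $|a_h|\le1/2$. Then $\sum_ha_h^2<\infty$, so $\sum_h\epsilon(\omega_h)a_h$ converges unconditionally in $L^2$. Thus the series for $y_i$ converges unconditionally in measure and defines an equivariant map. Moreover,
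\[
\Big|\int m\circ y_i\Big|=\prod_h\frac{|1+2\cos2\pi a_h|}{3},
\]
which equals $1$ only if $m(w_i)=1$. Hence the subgroups $K(y_i)$ generate a dense subgroup of $X$.

Let $\alpha$ be the cocycle \eqref{alpha} for $y_i$. By Lemma \ref{relative}, the quotient $\alpha_g(x,x',\omega)/\alpha_g(x,x',\omega')$ is a coboundary. Apply Lemma \ref{wm}(2) with $Z=Y^2$, using $X$ as the weakly mixing action. We obtain
\[
\frac{t_g(x+y_i(\omega))}{t_g(x+y_i(\omega'))}=s_g(\omega,\omega')\,\partial_gb(x,\omega,\omega').
\]
The substitution $x\mapsto x-y_i(\omega')$ is an equivariant measure preserving automorphism of $X\times Y^2$. It shows that $t$ splits along $y_i'(\omega,\omega')=y_i(\omega)-y_i(\omega')$. We have $K(y_i')=K(y_i)$, and $Y^2$ is a Bernoulli shift of a non-amenable group. By Proposition \ref{descent}(ii), the class of $t$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kazhdan} and Theorem \ref{main}(c)]
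By Lemma \ref{exact}, it suffices to show that the class of $t$ descends to a non-deformable algebraic factor. Let $\mathcal F$ be the set of closed invariant subgroups $K$ such that $G\acts K$ is weakly mixing and the class descends to $X/K$. It contains the zero subgroup.

We first show that $\mathcal F$ has a largest element. The closed subgroup $K_\infty$ generated by all members of $\mathcal F$ is generated by countably many of them, say $K_i$. A character of $K_\infty$ with finite orbit is trivial on each $K_i$, so $K_\infty$ is weakly mixing. The action on $Y=\prod_iK_i$ is weakly mixing, so $L^2_0(Y)$ is non-amenable by property (T). Since the class descends to $X/K_i$, the family $t$ splits along the coordinate map $Y\to K_i\subset X$. Proposition \ref{descent}(ii) now gives $K_\infty\in\mathcal F$.

We may thus assume that $t$ is a family in $U(X')$ with affine defect, where $X'=X/K_\infty$. Suppose that $X'$ is deformable. Let $\mu$ be a weakly mixing invariant probability measure on $X'$ that is not a point mass. Take $Y=(X',\mu)$, and let $y:Y\to X'$ be the identity. The cocycle \eqref{alpha} on $X'^2\times Y$ satisfies
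\[
\|\alpha_g-1\|_2^2\le4\int\|t_g(\cdot+a)-t_g\|_2^2\,d\mu(a).
\]
The integrand is continuous and vanishes at $0$. By property (T), if $\mu$ is close enough to $\delta_0$, the unitary representation $\phi\mapsto\alpha_g\cdot g\phi$ has a non-zero invariant vector. This vector has constant modulus by ergodicity, so $\alpha$ is a coboundary. By Lemma \ref{wm}(2), with $X'$ as the weakly mixing action, $t$ splits along $y$. By Proposition \ref{descent}(ii), its class descends to $X'/K(y)$.

Since $\mu$ is not a point mass, $K(y)\ne0$. If a character $m$ of $K(y)$ has finite orbit, then $m(\omega-\omega')$ is constant on $Y^2$ by weak mixing. The constant is $1$, because $0$ lies in the essential range of $\omega-\omega'$. So $m$ is trivial, and $K(y)$ is weakly mixing. Its preimage in $X$ is then weakly mixing as well, since a character of it with finite orbit is trivial on $K_\infty$. This preimage belongs to $\mathcal F$ and strictly contains $K_\infty$, a contradiction.
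\end{proof}

\section{Applications and examples}\label{apps}

For a prime $p$, write $K_p=(\Z/p\Z)^{\mathbb N}$. The shift on $K_p^G$ is measurably isomorphic to the shift on $[0,1]^G$.

\begin{corollary}\label{bern}
A group $G$ belongs to $\mathcal G$ if and only if $\Theta_1$ is bijective for every algebraic action of $G$ that is a measurable factor of a Bernoulli shift. In that case $\Theta_2$ is injective for all these actions. In particular, for every countable abelian group $A$,
\[
H^2(G,\T)\oplus H^2(G,A[G])\hookrightarrow H^2(G\acts\widehat A^{\,G};\T).
\]
\end{corollary}

\begin{proof}
For $G\in\mathcal G$, apply Theorem \ref{main}(a). Conversely, suppose that $\Theta_1$ is onto for $K_2^G$ and $K_3^G$. Then $H^1(G\acts[0,1]^G;\T)/H^1(G,\T)$ is annihilated by both $2$ and $3$, so it vanishes. For any Bernoulli shift $Z$ we have $Z\times[0,1]^G\cong[0,1]^G$. Hence $Z$ is $\T$-cocycle superrigid by Lemma \ref{wm}(1).
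\end{proof}

The next corollary strengthens \cite[Corollary 4.1]{J}, which says that $H^2(G,\Z G)$ is torsion free for $G\in\mathcal G$. We write $\ell^2(G)$ for the real Hilbert space.

\begin{corollary}\label{ltwo}
For every $G$ and $n$, the map $\Theta_n$ of the shift on $\T^G$ annihilates the kernel of $H^n(G,\Z G)\to H^n(G,\ell^2(G))$. Consequently, if $G\in\mathcal G$, then $H^2(G,\Z G)\to H^2(G,\ell^2(G))$ is injective.
\end{corollary}

\begin{proof}
Write the coordinates of $\T^G$ as $\e(x_h)$ with $x_h\in[-\frac12,\frac12)$. The $x_h$ are independent, bounded and centered. So $a\mapsto\e(\sum_ha_hx_h)$ is an equivariant homomorphism $\ell^2(G)\to U(\T^G)$, and it extends the inclusion of the character group $\Z G$. This proves the first assertion. The second follows from Corollary \ref{bern}.
\end{proof}

Jiang asked \cite[Section 5, Question (2)]{J} whether there are $G\in\mathcal G$ and $f\in\Z G$, invertible in $\ell^1(G)$, such that $X_f$ is weakly mixing but not $\T$-cocycle superrigid. The answer is no.

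\begin{corollary}\label{principal}
Let $G\in\mathcal G$ and $f\in\Z G$. Suppose that $fw=wf=1$ for some $w\in\ell^2(G)$, as happens when $f$ is invertible in $\ell^1(G)$ or in the group von Neumann algebra. Then $G\acts X_f$ is $\T$-cocycle superrigid, and its map $\Theta_2$ is injective.
\end{corollary}

\begin{proof}
We first realize $X_f$ as a factor of a Bernoulli shift. We use the maps of Hayes \cite{H1,H2} with a suitable base measure. Choose a symmetric probability measure $\mu$ on $\Z$, of finite variance, such that
\[
\widehat\mu(s)=0\quad\text{whenever}\quad\operatorname{dist}(s,\Z)\ge\frac1{2\|f\|_1}.
\]
For instance, take $\widehat\mu=\phi*\phi$, where $\phi$ is a smooth, real, even function on $\R/\Z$, supported near $0$, with $\int\phi^2=1$.

For $\omega\in(\Z^G,\mu^G)$, consider the map $m\mapsto\e(\sum_h(mw)_h\omega_h)$ on $\Z G$, where the series converges in $L^2$. It is almost surely a character that is trivial on $\Z Gf$. This defines an equivariant map $\Z^G\to X_f$, whose law has Fourier coefficients $\prod_h\widehat\mu((mw)_h)$.

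If the coefficient at $m$ is non-zero, then $mw=k+r$ with $k\in\Z G$ and $\|r\|_\infty\le1/(2\|f\|_1)$. The element $rf=m-kf$ has integer coefficients of absolute value at most $1/2$. So $m=kf\in\Z Gf$. The law is therefore Haar measure, and Theorem \ref{main}(a) applies.

It remains to show that $H^1(G,\Z G/\Z Gf)=0$. Lemma \ref{exact} for $\T^G$ gives $H^1(G,\Z G)=0$. Right multiplication $R_f$ is injective on $\Z G$. So the long exact sequence identifies $H^1(G,\Z G/\Z Gf)$ with the kernel of $R_f$ on $H^2(G,\Z G)$. Following $R_f$ by right multiplication by $w$ gives the inclusion $\Z G\to\ell^2(G)$. The kernel is thus zero by Corollary \ref{ltwo}.
\end{proof}

We now show that Theorem \ref{main} fails for some actions of property (T) groups. The construction uses the classical cocycle of theta characteristics.

\begin{example}\label{sp}
Let $d\ge2$, and let the property (T) group $G=Sp_{2d}(\Z)$ act on $X=\R^{2d}/\Z^{2d}$. This action is weakly mixing. We show that $\Theta_2$ is not injective on $H^2(G,\widehat X)$ and that $\Theta_1$ is not onto. We write $\widehat X=\operatorname{Hom}(\Z^{2d},\Z)$ additively.

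First, $H^1(G,\widehat X)=0$. Indeed, since $-1$ is central, a cocycle $a$ satisfies $2a_g=(1-g)a_{-1}$. There is no non-zero invariant vector modulo $2$. So $a_{-1}\in2\widehat X$, and $a$ is a coboundary.

Let $J$ be the standard symplectic form, and put $q(v)=\sum_{i\le d}v_iv_{d+i}$. Then $q(u+v)\equiv q(u)+q(v)+J(u,v)\pmod2$ on $\Z^{2d}$. Extending from a fundamental domain, we get a measurable $F:\R^{2d}\to\T$ with
\[
F(x+v)=\e\big(\tfrac12(q(v)+J(v,x))\big)F(x)\qquad(v\in\Z^{2d}).
\]
The function $gq-q$ is additive modulo $2$; lift it to $l_g\in\widehat X$. Then $t_g=\e(l_g/2)\,\partial_gF$ is $\Z^{2d}$-periodic, so $t_g\in U(X)$. Its defect is the $\widehat X$-valued cocycle
\[
c(g,h)=\tfrac12(l_g+gl_h-l_{gh}).
\]
Hence $\Theta_2[c]=0$.

Suppose that $[c]=0$. Then $l$ is congruent modulo $2$ to a $1$-cocycle, and hence to a coboundary. So for some $n\in\widehat X$, the function $q'=q+n$ is $G$-invariant modulo $2$. As $G$ is transitive on primitive vectors, $q'$ is constant on them modulo $2$. But for the standard basis vectors we then get $q'(e_1+e_2)\equiv0$ and $q'(e_1+e_{d+1})\equiv1$. This contradiction shows that $[c]\ne0$.

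Finally, $g\mapsto\partial_g(F^2)$ is a cocycle in $U(X)$. If its class were in the image of $\Theta_1$, we would have $\partial_g(F^2)=\chi(g)\partial_gf$ for some $f\in U(X)$ and some character $\chi$ of $G$. Then $F^2/f$ would be invariant under $[G,G]$, which has finite index in $G$. By Moore's theorem \cite[Chapter 2]{Z}, lattices in $Sp_{2d}(\R)$ act ergodically on $\R^{2d}$. So $F^2$ would be periodic, which it is not.
\end{example}

\begin{example}\label{degrees}
Let $n\ge3$ and $G=\Z^{n-2}\times\pi_1(\Sigma)$, where $\Sigma$ is a closed orientable surface of genus $2$. Then $G\in\Gfin$. By Poincar\'e duality \cite[Chapter VIII]{Br}, $H^n(G,\Z G)\cong\Z$, and $H^n(G,\ell^2(G))$ is the space of coinvariants of $\ell^2(G)$. This space is zero, because the Laplacian of a finitely generated non-amenable group is invertible on $\ell^2(G)$. By Corollary \ref{ltwo}, the map $\Theta_n$ for $X=\T^G$ annihilates $H^n(G,\widehat X)\cong\Z$.

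Next let $G=F_2\times F_2\in\Gfin$ and $X=K_2^G$. The K\"unneth formula gives $H^2(G,(\Z/3\Z)[G])\ne0$. By Corollary \ref{bern} for $K_3^G$, the group $H^2(G\acts X;\T)/H^2(G,\T)$ has an element of order $3$. Since $H^2(G,\widehat X)$ is annihilated by $2$, the map $\Theta_2$ is not onto.
\end{example}

\section{Further questions}\label{questions}

The following problems are left open.

(1) For a weakly mixing algebraic action of a property (T) group, is the kernel of $H^2(G,\widehat X)\to H^2(G\acts X;\T)$ always a torsion group? The class in Example \ref{sp} has order $2$. By Theorem \ref{kazhdan}, it suffices to consider non-deformable actions.

(2) Is every weakly mixing principal action of a property (T) group $\T$-cocycle superrigid?

(3) In Theorem \ref{main}, can $\tau^3$ be replaced by $\tau^2$ in (a), and $\Gfin$ by $\mathcal G$ in (b)?

\end{document}
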